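\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cv}[1]{\lVert#1\rVert_{CV_p}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Commuting contractions on $L_p$]{On the structure of commuting contractions on $L_p$ and the failure of And\^o's theorem}
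\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $p\in(1,\infty)\setminus\{2\}$ there are two commuting positive contractions on $\ell_p^2$ which do not dilate to commuting isometries on any $L_p$-space. Moreover, the $L_p$-version of von Neumann's inequality fails for a scalar polynomial in two commuting positive contractions. This follows from a structure theorem which characterizes, by scalar inequalities alone, the pairs induced by commuting invertible isometries on subspace-quotients of $L_p$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the functional calculus of a contraction is obtained by comparing it with an isometry. In this work we ask how far this comparison reaches for two commuting contractions on a reflexive $L_p$-space. Throughout, scalars are complex, $p\in(1,\infty)$ and $q$ is the conjugate exponent. Two commuting operators $S,T$ on a Banach space $X$ have a \emph{joint dilation} if there are commuting invertible isometries $U,V$ on some $L_p$-space $Y$ and contractions $J\colon X\to Y$ and $Q\colon Y\to X$ such that
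\begin{equation}\label{D}\tag{$D_p$}
S^kT^l=QU^kV^lJ\qquad\text{for all }k,l\ge0.
\end{equation}

We identify a polynomial $\phi$ in two variables with its sequence of coefficients and write $\cv{\phi}$ for the norm of convolution with $\phi$ on $\ell_p(\IZ^2)$. By transference, a joint dilation yields the $L_p$-version of von Neumann's inequality
\begin{equation}\label{vN}\tag{$vN_p$}
\norm{\phi(S,T)}\le\cv{\phi}\qquad\text{for all polynomials }\phi.
\end{equation}

For $p=2$, And\^o's theorem~\cite{And63} gives a joint dilation for every pair of commuting Hilbert space contractions. For general $p$, a single positive contraction on $L_p$ dilates to an invertible isometry by the theorem of Akcoglu and Sucheston~\cite{AS77}. It therefore satisfies the one-variable form of~\eqref{vN}, as was shown by Coifman, Rochberg and Weiss~\cite{CRW78} and by Peller~\cite{Pel81}. Fendler~\cite{Fen97} extended the dilation theorem to $C_0$-semigroups. Without positivity the inequality can fail, as Drury~\cite{Dru11} found for $p=4$.

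This leaves the question whether the theorems of And\^o and of Akcoglu and Sucheston have a common generalization. Do two commuting \emph{positive} contractions on $L_p$ have a joint dilation, and do they at least satisfy~\eqref{vN}? To our knowledge both questions have remained open for every $p\neq2$. Fackler and Gl\"uck~\cite{FG19} dilate arbitrary families of positive contractions simultaneously, but their isometries need not commute. For commuting positive Ritt contractions one has~\eqref{D} with $J$ and $Q$ merely bounded, by work of Mohanty and Ray~\cite{MR19} and of Arrigoni and Le Merdy~\cite{AL19}. Ray~\cite{Ray20} disproved the inequality for sufficiently many commuting contractions, which are not required to be positive.

In this paper we answer both questions negatively for every $p\ne2$. A pair of $2\times2$ matrices already has no joint dilation (Proposition~\ref{prop:example}), and a pair of larger positive matrices built from it violates~\eqref{vN} (Theorem~\ref{thm:main}). The inequality also fails for two commuting bounded analytic semigroups which are positive and contractive on the real line (Corollary~\ref{cor:semigroups}).

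The link between the two statements is a structure theorem (Theorem~\ref{thm:structure}). To a commuting pair we associate a sequence of pairs which we call its roots. For $p\neq2$ all roots satisfy~\eqref{vN} if and only if the pair is induced by commuting invertible isometries on a quotient of a subspace of some $L_p$-space. On $\ell_p^n$ this happens if and only if the pair has a joint dilation. In other words, for $p\ne2$ the scalar inequality detects every obstruction to a dilation.

The scheme of the proof is taken from Fackler's work~\cite{Fac14} on semigroups with a bounded $H^\infty$-calculus. One shows that a functional calculus is $p$-completely bounded with respect to the shift, and Pisier's factorization theorem~\cite{Pis90} then realizes it on a subspace-quotient of an ultraproduct of shifts. We also follow~\cite{Fac14} in using fractional powers to obtain analytic semigroups. For a single operator, the relation between $p$-complete boundedness and dilations is studied in~\cite{AL14}. In~\cite{Fac14} the complete estimate comes from a dilation which is available beforehand. Here we have to derive it from the scalar inequality, with constant one. This is the main new step and occupies Sections~\ref{sec:kernel} and~\ref{sec:complete}.

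\section{Transference and the Roots of a Pair}

We first fix some notation. Dual pairings are bilinear. For $f\in L_p$ we put $f^\#=\abs{f}^{p-2}\bar f$, with $f^\#=0$ where $f=0$. If $\norm f=1$, then $f^\#$ is the unique norming functional of $f$. For a finitely supported function $\Phi$ on a discrete abelian group $\Gamma$, with values in $\IC$ or in the $n\times n$ matrices, $\cv\Phi$ denotes the norm of $f\mapsto\Phi*f$ on $\ell_p(\Gamma;\ell_p^n)$.

The transference principle of Coifman and Weiss~\cite{CW76} states that for commuting invertible isometries $U_1,\dots,U_d$ on an $L_p$-space $Y$ and such a function $\Phi$ on $\IZ^d$ one has
\begin{equation}\label{eq:transference}
\Bigl\lVert\sum_{h\in\IZ^d}\Phi(h)\otimes U_1^{h_1}\cdots U_d^{h_d}\Bigr\rVert_{\mathcal B(\ell_p^n(Y))}\le\cv\Phi .
\end{equation}
The usual averaging proof applies to matrices without change.

\begin{definition}
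Let $\mathcal A$ be a subspace of $\mathcal B(Z)$. A linear map $u\colon\mathcal A\to\mathcal B(X,Y)$ is \emph{$p$-completely contractive} if
\[
\norm{[u(a_{ij})]}_{\mathcal B(\ell_p^n(X),\ell_p^n(Y))}\le\norm{[a_{ij}]}_{\mathcal B(\ell_p^n(Z))}
\]
for all $n$ and all $a_{ij}\in\mathcal A$. A commuting pair $(S,T)$ is $p$-completely contractive if $\phi\mapsto\phi(S,T)$ has this property, where polynomials act on $Z=\ell_p(\IZ^2)$ by convolution.
\end{definition}

\begin{definition}
Let $S,T$ be commuting operators on $X$ and $L\in\IN$. Their \emph{$L$-th roots} are the operators on $\ell_p(\{0,\dots,L-1\}^2;X)$ given by
\[
(S_Lf)(s,t)=\begin{cases}f(s-1,t)&(s\ge1),\\ Sf(L-1,t)&(s=0),\end{cases}\qquad
(T_Lf)(s,t)=\begin{cases}f(s,t-1)&(t\ge1),\\ Tf(s,L-1)&(t=0).\end{cases}
\]
\end{definition}

The roots commute, and $S_L^L$ and $T_L^L$ act as $S$ and $T$ in each coordinate. Roots of positive contractions are positive contractions, and roots of invertible isometries are invertible isometries.

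The purpose of the roots is to supply additional variables. If $G$ is a discrete abelian group and $\Phi\colon\IN_0^2\times G\to\IC$ is finitely supported, we define an operator on $\ell_p(G;X)$ by
\[
\Phi[S,T]f=\sum_{h\in\IN_0^2}S^{h_1}T^{h_2}\bigl(\Phi(h,\cdot)*f\bigr).
\]

\begin{lemma}\label{lem:variables}
Suppose that all roots of $(S,T)$ satisfy~\eqref{vN}, and let $G=\IZ\times\IZ_k$ with $\IZ_k=\IZ/k\IZ$. Then $\norm{\Phi[S,T]}\le\cv\Phi$, where the right-hand side is computed on $\IZ^2\times G$.
\end{lemma}

\begin{proof}
We first prove the estimate for the group $\IZ^2$ in place of $G$. Let $f$ be finitely supported. After translations we may assume that $f$ and all $\Phi(h,\cdot)$ are supported in $\{0,\dots,M\}^2$. Take $L>2M$ and put
\[
\psi(z,w)=\sum_{h,g}\Phi(h,g)z^{Lh_1+g_1}w^{Lh_2+g_2}.
\]
Then $\psi(S_L,T_L)f=\Phi[S,T]f$. Moreover, $\cv\psi\le\cv\Phi$ by~\eqref{eq:transference}, applied to the two shifts on $\ell_p(\IZ^2)$ and their $L$-th powers. This proves the first case.

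For $G=\IZ\times\IZ_k$ we use a piecewise linear extension as in~\cite{Jod70}. For $t\in\IZ$ let
\[
\tilde\Phi(h,s,t)=(1-\abs t/k)_+\,\Phi(h,s,t\bmod k).
\]
For $j\in\IZ$ let $P_j$ be the operator which restricts a function to the window $j\le t<j+k$, identifies this window with $\IZ_k$ and convolves with $\Phi$. Convolution with $\tilde\Phi$ equals $\frac1k\sum_jP_j$. Since every point lies in $k$ windows, H\"older's inequality gives $\cv{\tilde\Phi}\le\cv\Phi$.

The weights $(1-\abs t/k)_+$ sum to one over each residue class. Hence $\tilde\Phi[S,T]$ acts as $\Phi[S,T]$ on functions which are $k$-periodic in $t$. Truncating such a function to a large number of periods, we obtain $\norm{\Phi[S,T]}\le\norm{\tilde\Phi[S,T]}$. The first case finishes the proof.
\end{proof}

\section{A Kernel with Few Extremal Functions}\label{sec:kernel}

In this section let $p\in(1,2)$. We construct a contractive convolution operator which nearly preserves the norm of a function only if that function is nearly supported on a set of a prescribed shape.

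Let $D=\{d_0,\dots,d_{k-1}\}$ be a set of $k\ge2$ integers, $G=\IZ\times\IZ_k$ and $\omega=e^{2\pi i/k}$. We define $\kappa\colon G\to\IC$ by
\[
\kappa(d_j,t)=k^{-2/p}\omega^{jt},\qquad \kappa(s,t)=0\quad\text{for }s\notin D.
\]
This is a variant of the Maiorana--McFarland construction of bent functions~\cite{McF73}. Note that $\norm\kappa_p=1$. We call $E\subset G$ \emph{separated} if $s-s'\notin D-D$ for any two distinct points $(s,t),(s',t')$ of $E$. Equivalently, the translates of the support of $\kappa$ by the points of $E$ are pairwise disjoint.

\begin{lemma}\label{lem:kernel}
The kernel $\kappa$ has the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item One has $\cv\kappa=1$. Moreover, there is a constant $C=C(p,k)$ such that for every $f\in\ell_p(G)$ there is a separated set $E$ with
\[
\norm{f-1_Ef}^p\le C\bigl(\norm f^p-\norm{\kappa*f}^p\bigr).
\]
\item Let $X$ be a Banach space and $u\in\ell_p(G;X)$. If $v\in\ell_q(G;X^*)$ has separated support, then $\abs{\pair uv}\le\norm{\kappa*u}\,\norm v$.
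\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in\IC^k$ put $\Delta(y)=\norm y_p^p-\norm y_2^p$. The expression $a^p+b^p-(a^2+b^2)^{p/2}$ is increasing in $a\ge0$. Together with the subadditivity of $a\mapsto a^{p/2}$ this gives
\begin{equation}\label{eq:Delta}
\Delta(y)\ge(2-2^{p/2})\min(\abs{y(i)},\abs{y(j)})^p\qquad(i\ne j).
\end{equation}
Let $\hat f(s,j)=\sum_tf(s,t)\omega^{-jt}$ and $y_s(j)=\hat f(s-d_j,j)$. Then
\[
(\kappa*f)(s,t)=k^{-2/p}\sum_j\omega^{jt}y_s(j).
\]
By the H\"older and Parseval inequalities on $\IZ_k$,
\[
\norm{\kappa*f}^p\le\frac1k\sum_s\norm{y_s}_2^p,\qquad
\sum_s\norm{y_s}_p^p=\sum_{s,j}\abs{\hat f(s,j)}^p\le k\sum_s\norm{f(s,\cdot)}_2^p .
\]
Consequently,
\begin{equation}\label{eq:defect}
\delta:=\norm f^p-\norm{\kappa*f}^p\ge\sum_s\Delta(f(s,\cdot))+\frac1k\sum_s\Delta(y_s)\ge0 .
\end{equation}
Since $\norm\kappa_p=1$, we obtain $\cv\kappa=1$.

In each row $f(s,\cdot)$ select an entry of largest modulus $a(s)$, and let $e(s)$ be the sum of the moduli of the other entries. By~\eqref{eq:Delta} and~\eqref{eq:defect} one has $\sum_se(s)^p\le C\delta$. Since $\abs{\hat f(s,j)}\ge a(s)-e(s)$, for $i\neq j$ we have
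\[
\min\bigl(a(s-d_i),a(s-d_j)\bigr)\le\min\bigl(\abs{y_s(i)},\abs{y_s(j)}\bigr)+e(s-d_i)+e(s-d_j).
\]
A second use of~\eqref{eq:Delta} and~\eqref{eq:defect} gives, with a larger $C$,
\[
\sum_s\ \sum_{d\in(D-D)\setminus\{0\}}\min\bigl(a(s),a(s+d)\bigr)^p\le C\delta .
\]
Let $E$ consist of the selected positions in those rows $s$ for which $a(s)>a(s+d)$ for all $d\in(D-D)\setminus\{0\}$. This set is separated. The quantity $\norm{f-1_Ef}^p$ is at most $\sum_se(s)^p$ plus the last double sum.

(b) The orthogonality of the characters of $\IZ_k$ shows that $\sum_z\kappa(z-z')\kappa^\#(z-z'')$ equals $1$ if $z'=z''$ and $0$ otherwise. Hence $\pair uv=\pair{\kappa*u}{\kappa^\#*v}$. Since the support of $v$ is separated and $\norm{\kappa^\#}_q=1$, we have $\norm{\kappa^\#*v}=\norm v$.
\end{proof}

We now choose $D$. For $m\ge2$ let $F=\{9,9^2,\dots,9^m\}$ and $r=9^m$. An equality between two signed sums of at most four elements of $F$ holds \emph{formally}, that is, each element of $F$ has the same coefficient on both sides. Indeed, in a nontrivial relation the lowest nonzero coefficient would be divisible by $9$.

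Let $D$ be the union of the pairs $\{10rd,10rd+d\}$ over all integers $d\in[1,3r]$ with $d\notin F-F$. Different pairs are more than $3r$ apart. Therefore
\begin{equation}\label{eq:D}
\text{for }0<\abs d\le3r:\qquad d\notin D-D\iff d\in F-F .
\end{equation}

\begin{lemma}\label{lem:clusters}
For this choice of $D$ the set $F\times\{0\}$ is separated. Conversely, let $E$ be separated and $t\in\IZ_k$. Then $\{s:(s,t)\in E\}$ is a union of \emph{clusters} at mutual distance greater than $3r$, each of which is contained in $g+\sigma F$ for some $g\in\IZ$ and $\sigma\in\{1,-1\}$.
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:D}. Again by~\eqref{eq:D}, two points of the slice at distance at most $3r$ differ by an element of $F-F$, and so have distance at most $r$. Having distance at most $3r$ is therefore an equivalence relation on the slice. We take its classes as the clusters.

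Translate a cluster so that it contains $0$. Its other elements have the form $x-y$ with distinct $x,y\in F$. If $x-y$ and $x'-y'$ are two of them, then $x-y-x'+y'\in F-F$. This holds formally, so $x=x'$ or $y=y'$. Pairs any two of which agree in one coordinate all agree in the same coordinate. Hence the translated cluster lies in a set $x-F$ or in a set $F-y$.
\end{proof}

\section{From Scalar to $p$-Complete Contractivity}\label{sec:complete}

In this section we show that the scalar inequality for the roots implies the matrix inequality for the pair. We encode a matrix in a scalar kernel $\Psi$ supported on differences of elements of $F$. The norm of $\Psi$ is far too large to be useful. However, the norm of $\kappa+\epsilon\,\kappa*\Psi$ depends, to first order in $\epsilon$, only on the action of $\Psi$ on separated sets. On such sets $\Psi$ behaves like the matrix.

\begin{theorem}\label{thm:complete}
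Let $p\in(1,\infty)\setminus\{2\}$ and let $S,T$ be commuting operators on a Banach space $X$ all of whose roots satisfy~\eqref{vN}. Then $(S,T)$ is $p$-completely contractive.
\end{theorem}

\begin{proof}
After reversing the order of the indices, the adjoints of the roots of $(S,T)$ are the roots of $(S^*,T^*)$ for the exponent $q$. Moreover, $\cv{[\phi_{ij}]}=\norm{[\phi_{ji}]}_{CV_q}$. Thus both the hypothesis and the conclusion are self-dual, and we may assume $p<2$. Let $A=[\phi_{ij}]$ be an $n\times n$ matrix of polynomials with $\cv A\le1$. We have to show that $\norm{A(S,T)}\le1$.

\emph{Step 1: Enlarging the matrix.} Since $p<q$, we can fix $K\in\IN$ such that $K^{1/q-1/p}\cv{A^t}\le1$, where $A^t=[\phi_{ji}]$. Let $m_2$ be large, $m_1=Km_2$ and $m=n(m_1+m_2)$. Let $F$, $D$, $G$ and $\kappa$ be as in Section~\ref{sec:kernel} for this $m$. Split $F$ into a set $F_1$ consisting of $n$ groups of size $m_1$ and a set $F_2$ consisting of $n$ groups of size $m_2$. We define a matrix $B$ of polynomials indexed by $F\times F$ by
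\[
B_{xy}=m_1^{-1/p}m_2^{-1/q}\,\phi_{ij}
\]
if $x$ lies in the $i$-th group of $F_1$ and $y$ in the $j$-th group of $F_2$. All other entries are zero. The $m_1\times m_2$ matrix of ones has norm $m_1^{1/p}m_2^{1/q}$ on $\ell_p$. Therefore
\begin{equation}\label{eq:B}
\cv B\le1,\qquad\cv{B^t}\le K^{1/q-1/p}\cv{A^t}\le1,\qquad\norm{B(S,T)}\ge\norm{A(S,T)}.
\end{equation}
The last inequality follows by testing on vectors which are constant on the groups. In the rest of the proof $C$ denotes constants independent of $m$. All coefficients of $B$ are bounded by $C/m$.

The differences $x-y$ with $x\in F_1$ and $y\in F_2$ are distinct. We can thus define $\Psi\colon\IN_0^2\times G\to\IC$ by
\[
\Psi(h,x-y,0)=B_{xy}(h)\qquad(x\in F_1,\ y\in F_2)
\]
and $\Psi=0$ elsewhere. Formality of the relations in $F$ gives
\begin{equation}\label{eq:Psi}
\Psi(h,x-y,0)=B_{xy}(h)\qquad\text{for all }x,y\in F.
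\end{equation}

\emph{Step 2: The action of $\Psi$ on separated sets.} Put
\[
c_p=\max\{\alpha\beta^{p-1}:\alpha,\beta\ge0,\ \alpha^p+\beta^p=1\}>0.
\]
Suppose that $f\in\ell_p(\IZ^2\times G)$ is supported on a set $E$ whose fibre over each $a\in\IZ^2$ is separated. We claim that
\begin{equation}\label{eq:claim}
\abs{\pair{\Psi*f}{f^\#}}\le\nu\norm f^p,\qquad\text{where }\nu=c_p+Cm^{-1/q}.
\end{equation}
Convolution with $\Psi$ does not change the $\IZ_k$-coordinate, so we may fix this coordinate. Over each $a\in\IZ^2$ the set $E$ then splits into clusters by Lemma~\ref{lem:clusters}. Give each cluster one \emph{label} $(g,\sigma)$ such that it is contained in $g+\sigma F$. Write the compression of convolution with $\Psi$ to $\ell_p(E)$ as $W_0+W_1$, where $W_0$ consists of the matrix entries between clusters with the same label.

By~\eqref{eq:Psi}, $W_0$ is a direct sum over the labels. Its summands are compressions of convolution with $B$ if $\sigma=1$, and with $B^t$ if $\sigma=-1$. So $\norm{W_0}\le1$ by~\eqref{eq:B}. Let $E_{\mathrm{in}}$ consist of the points in $g+F_2$ of the clusters labelled $(g,1)$ and the points in $g-F_1$ of the clusters labelled $(g,-1)$. Put $E_{\mathrm{out}}=E\setminus E_{\mathrm{in}}$. Then $W_0$ vanishes on $\ell_p(E_{\mathrm{out}})$ and has its range in this space. Hence
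\[
\abs{\pair{W_0f}{f^\#}}\le\norm{1_{E_{\mathrm{in}}}f}\,\norm{1_{E_{\mathrm{out}}}f}^{p-1}\le c_p\norm f^p.
\]

To estimate $W_1$, fix one of the finitely many $h$ in the support of $A$ and consider the entries between the fibres over $a$ and $a+h$ for all $a$. Clusters have diameter at most $r$, and $\Psi$ connects only points whose $\IZ$-coordinates differ by at most $r$. So a cluster over $a$ is connected with at most one cluster over $a+h$, and conversely. This part of $W_1$ is therefore a direct sum of blocks, each between two clusters with different labels $(g,\sigma)$ and $(g',\sigma')$. The nonzero entries of such a block arise from solutions of
\[
\sigma x'-\sigma'y'-x+y=g'-g\qquad(x',y'\in F,\ x\in F_1,\ y\in F_2).
\]
For all solutions the left-hand side is the same formal combination of elements of $F$. This combination is not zero. Otherwise $g=g'$, and adding up the coefficients would give $\sigma=\sigma'$. Hence at most two of the four terms cancel, and there are at most $Cm$ solutions.

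The block thus has at most $Cm$ nonzero entries, each of modulus at most $C/m$. Its norm is at most $C$ on $\ell_1$ and at most $Cm^{-1/2}$ on $\ell_2$. By the Riesz--Thorin theorem it is at most $Cm^{-1/q}$ on $\ell_p$. Summing over $h$ gives $\norm{W_1}\le Cm^{-1/q}$, which proves~\eqref{eq:claim}.

\emph{Step 3: The upper estimate.} We keep $m$ fixed and regard $\kappa$ as a function on $\IZ^2\times G$ supported on $\{0\}\times G$. Put $\Phi_\epsilon=\kappa+\epsilon\,\kappa*\Psi$. We claim that
\begin{equation}\label{eq:upper}
\cv{\Phi_\epsilon}\le1+\epsilon\nu+o(\epsilon)\qquad(\epsilon\downarrow0).
\end{equation}
Choose unit vectors $f_\epsilon$ with $\norm{\Phi_\epsilon*f_\epsilon}\ge\cv{\Phi_\epsilon}-\epsilon^2$. Since $\Phi_\epsilon\to\kappa$, we have $\norm{\kappa*f_\epsilon}\to1$. We apply Lemma~\ref{lem:kernel}(a) on each fibre and sum over the fibres. This gives restrictions $f_\epsilon'$ of $f_\epsilon$ to sets with separated fibres such that $\norm{f_\epsilon-f_\epsilon'}\to0$. The map $f\mapsto f^\#$ is uniformly continuous on bounded sets, so~\eqref{eq:claim} yields
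\[
\Re\pair{\Psi*f_\epsilon}{f_\epsilon^\#}\le\nu+o(1).
\]
As $\cv\kappa=1$ and $\ell_p$ is uniformly smooth,
\[
\norm{\Phi_\epsilon*f_\epsilon}\le\norm{f_\epsilon+\epsilon\Psi*f_\epsilon}\le1+\epsilon\Re\pair{\Psi*f_\epsilon}{f_\epsilon^\#}+o(\epsilon).
\]
This proves~\eqref{eq:upper}.

\emph{Step 4: The lower estimate.} Let $\xi\in\ell_p(F_2;X)$ be a unit vector with $B(S,T)\xi\ne0$, and let $\zeta\in\ell_p(F_1;X)$ be the normalization of $B(S,T)\xi$. Choose norming functionals $\xi'$ and $\zeta'$, and let $\alpha,\beta$ attain the maximum defining $c_p$. We regard
\[
f=\alpha\xi+\beta\zeta\qquad\text{and}\qquad v=\alpha^{p-1}\xi'+\beta^{p-1}\zeta'
\]
as functions on $G$ supported on the separated set $F\times\{0\}$. Then $\norm f=\norm v=\pair fv=1$. By~\eqref{eq:Psi},
\[
\pair{\Psi[S,T]f}{v}=\pair{B(S,T)f}{v}=c_p\norm{B(S,T)\xi}.
\]
Since $\Phi_\epsilon[S,T]f=\kappa*(f+\epsilon\Psi[S,T]f)$, Lemma~\ref{lem:kernel}(b) and Lemma~\ref{lem:variables} give
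\[
1+\epsilon c_p\norm{B(S,T)\xi}\le\norm{\Phi_\epsilon[S,T]f}\le\cv{\Phi_\epsilon}.
\]
We compare this with~\eqref{eq:upper}, let $\epsilon\downarrow0$ and take the supremum over $\xi$. By~\eqref{eq:B} we obtain
\[
c_p\norm{A(S,T)}\le c_p+Cm^{-1/q}.
\]
Letting $m_2\to\infty$ finishes the proof.
\end{proof}

\section{The Structure Theorem}

We now feed the complete estimate into Pisier's factorization theorem. We need the following special case of~\cite[Theorem~3.2]{Pis90}, which is also discussed in~\cite[Section~6]{Fac14}.

\begin{theorem}[Pisier]\label{thm:pisier}
Let $\mathcal A$ be a subspace of $\mathcal B(Z)$ and let $u\colon\mathcal A\to\mathcal B(\ell_1(\Gamma),\ell_\infty(\Gamma'))$ be $p$-completely contractive. Then there are an ultraproduct $Y=\prod_jL_p(\Omega_j;Z)/\mathcal U$ and contractions $v_1\colon\ell_1(\Gamma)\to Y$ and $v_2\colon Y\to\ell_\infty(\Gamma')$ such that
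\[
u(a)=v_2\pi(a)v_1\qquad\text{for all }a\in\mathcal A.
\]
Here $\pi(a)$ is the ultraproduct of the operators $\operatorname{Id}\otimes\,a$.
\end{theorem}

We also use the equality case of Clarkson's inequality~\cite{Lam58}. For $p<2$ one has
\begin{equation}\label{eq:clarkson}
\norm{f+g}^p+\norm{f-g}^p\le2\norm f^p+2\norm g^p\qquad(f,g\in L_p),
\end{equation}
and for $p>2$ the reverse inequality holds. In both cases equality holds if and only if $f$ and $g$ have disjoint supports. In particular, for $p\ne2$ every linear isometry between $L_p$-spaces preserves disjointness.

\begin{theorem}\label{thm:structure}
Let $p\in(1,\infty)\setminus\{2\}$ and let $S,T$ be commuting operators on a Banach space $X$. Then the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item All roots of $(S,T)$ satisfy~\eqref{vN}.
\item The pair $(S,T)$ is $p$-completely contractive.
\item There are commuting invertible isometries $U,V$ on an $L_p$-space $Y$, closed subspaces $N\subset M\subset Y$ invariant under $U$ and $V$, and an isometric isomorphism $M/N\to X$ which carries the operators induced by $U$ and $V$ to $S$ and $T$.
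\end{enumerate}
If $X=\ell_p^n$, then these conditions are also equivalent to the following.
\begin{enumerate}[label=\normalfont(\roman*),resume]
\item The pair $(S,T)$ has a joint dilation.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:complete} shows that (i) implies (ii).

Assume (ii). Let $\Gamma$ and $\Gamma'$ be the unit spheres of $X$ and $X^*$. We compose $\phi(S,T)$ with the canonical contractions $\ell_1(\Gamma)\to X$ and $X\to\ell_\infty(\Gamma')$ and apply Theorem~\ref{thm:pisier} with $Z=\ell_p(\IZ^2)$. The space $Y$ is an ultraproduct of $L_p$-spaces and hence itself an $L_p$-space. The two shifts on $Z$ induce commuting invertible isometries $U,V$ on $Y$. For $x\in\Gamma$ and $y\in\Gamma'$ we obtain $\tilde x\in Y$ and $\tilde y\in Y^*$ of norm at most one such that
\begin{equation}\label{eq:coeff}
\pair{\phi(S,T)x}{y}=\pair{\phi(U,V)\tilde x}{\tilde y}\qquad\text{for all polynomials }\phi .
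\end{equation}
Let $M$ be the closed linear span of the vectors $\phi(U,V)\tilde x$. By~\eqref{eq:coeff}, the assignment $\phi(U,V)\tilde x\mapsto\phi(S,T)x$ extends to a well-defined linear contraction $\Theta\colon M\to X$. It satisfies $\Theta U=S\Theta$ and $\Theta V=T\Theta$. Since $\Theta\tilde x=x$, it maps the unit ball of $M$ onto that of $X$. So (iii) holds with $N=\ker\Theta$.

Assume (iii). The roots $U_L,V_L$ are commuting invertible isometries on an $L_p$-space. They leave the spaces of $M$-valued and of $N$-valued functions invariant and induce $S_L,T_L$ on the quotient. Hence (i) follows from~\eqref{eq:transference}.

Now let $X=\ell_p^n$. By~\eqref{eq:transference}, (iv) implies (ii). Both conditions are self-dual, so for the converse we may assume $p<2$. We keep the notation from above and put $f_j=\tilde e_j$, where $(e_j)$ is the canonical basis. Since $\Theta$ is a contraction, one has $\norm{f_j}=1$ and $\norm{f_i\pm f_j}^p\ge2$ for $i\ne j$. Thus equality holds in~\eqref{eq:clarkson}, and the $f_j$ have disjoint supports. It follows that
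\[
Jx=\sum_jx_jf_j\qquad\text{and}\qquad Qg=\bigl(\pair g{f_i^\#}\bigr)_{i=1}^n
\]
are contractions. If $y$ is the $i$-th coordinate functional, then $\tilde y$ norms $f_i$, and so $\tilde y=f_i^\#$. Now~\eqref{eq:coeff} gives~\eqref{D}.
\end{proof}

\section{Commuting Positive Contractions}

It remains to find a positive pair without a joint dilation. On $\ell_p^2$ we consider
\begin{equation}\label{eq:pair}
S=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
T=\lambda\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\text{where }\lambda=\norm{\operatorname{Id}+S}^{-1}.
\end{equation}
These are commuting positive operators of norm one. Note that $\lambda\le2^{-1/p}<1$.

\begin{proposition}\label{prop:example}
For $p\in(1,\infty)\setminus\{2\}$ the pair~\eqref{eq:pair} has no joint dilation. This remains true if the isometries $U,V$ in~\eqref{D} are not required to be invertible.
\end{proposition}

\begin{proof}
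Assume that~\eqref{D} holds. As $QJ=\operatorname{Id}$, the map $J$ is an isometry. If $\norm{Tx}=\norm x$, then $VJx$ and $JTx$ both have norm $\norm x$, and $Q$ maps their sum to $2Tx$. By strict convexity, $VJx=JTx$. The same argument applies to $S$ and $U$.

Put $f_j=Je_j$ and $g_j=Vf_j$. Then $f_1,f_2$ are disjoint, and so are $g_1,g_2$. Since $Se_2=e_1$ and $UV=VU$, we have
\begin{equation}\label{eq:U}
Uf_2=f_1\qquad\text{and}\qquad Ug_2=g_1.
\end{equation}
Choose a unit vector $u=(u_1,u_2)$ with $\norm{Tu}=1$. Then $u_2\ne0$ because $\norm{Te_1}=\lambda<1$. The identity $VJu=JTu$ reads
\begin{equation}\label{eq:V}
u_1g_1+u_2g_2=\lambda(u_1+u_2)f_1+\lambda u_2f_2 .
\end{equation}

The functional $g\mapsto(Qg)_2$ norms $f_2$ and therefore equals $f_2^\#$. Its value at $g_2$ is $(Te_2)_2=\lambda\ne0$. Hence the set $E=\{f_2\ne0\}\cap\{g_2\ne0\}$ has positive measure. On $E$ both $f_1$ and $g_1$ vanish, so~\eqref{eq:V} gives $g_2=\lambda f_2$ there.

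Put $w=1_Ef_2\neq0$. Then $f_2-w$ and $g_2-\lambda w$ are disjoint from $w$. As $U$ preserves disjointness, \eqref{eq:U} shows that $f_1-Uw$ and $g_1-\lambda Uw$ are disjoint from $Uw$. On the support of $Uw$ we therefore have $f_1=Uw$ and $g_1=\lambda Uw$, and consequently $f_2=g_2=0$. On this set~\eqref{eq:V} reduces to $\lambda u_1=\lambda(u_1+u_2)$, which contradicts $u_2\ne0$.
\end{proof}

Together with the structure theorem this gives our main result.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)\setminus\{2\}$. Then there are two commuting positive contractions on a finite-dimensional $\ell_p$-space which violate~\eqref{vN}. More precisely, for the pair~\eqref{eq:pair} there are $L\in\IN$ and a scalar polynomial $\phi$ such that
\[
\norm{\phi(S_L,T_L)}_{\mathcal B(\ell_p^{2L^2})}>\cv\phi .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:example}, condition (iv) of Theorem~\ref{thm:structure} fails. Hence so does (i).
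\end{proof}

\begin{remark}
For $p=2$ the pair~\eqref{eq:pair} has a joint dilation by And\^o's theorem. However, positive isometries between $L_2$-spaces preserve disjointness. The proof of Proposition~\ref{prop:example} therefore shows that $J$, $U$ and $V$ cannot all be chosen positive.
\end{remark}

\section{Analytic Semigroups}

Finally, we pass to continuous time. Fractional powers allow us to make the counterexample analytic without losing positivity or contractivity.

\begin{corollary}\label{cor:semigroups}
Let $p\in(1,\infty)\setminus\{2\}$. There are two commuting bounded analytic $C_0$-semigroups on a separable $L_p$-space, positive and contractive on the real line, whose values at some time $t>0$ violate~\eqref{vN}. In particular, they do not dilate to commuting groups of isometries on an $L_p$-space, and they are not induced by such groups on a quotient of invariant subspaces.
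\end{corollary}

\begin{proof}
Let $S$, $T$, $L$ and $\phi$ be as in Theorem~\ref{thm:main}. On $L_p([0,1)^2;\ell_p^2)$ we put, for $t\ge0$,
\begin{align*}
(\mathcal S(t)f)(x,y)&=S^{-\lfloor x-t\rfloor}f(x-t-\lfloor x-t\rfloor,y),\\
(\mathcal T(t)f)(x,y)&=T^{-\lfloor y-t\rfloor}f(x,y-t-\lfloor y-t\rfloor).
\end{align*}
These are commuting $C_0$-semigroups of positive contractions. On functions which are constant on the squares of the grid of mesh $1/L$, the operators $\mathcal S(1/L)$ and $\mathcal T(1/L)$ act as $S_L$ and $T_L$. Hence
\[
\norm{\phi(\mathcal S(1/L),\mathcal T(1/L))}>\cv\phi .
\]

For $\alpha\in(0,1)$ let $\mu_{t,\alpha}$ be the probability measure on $[0,\infty)$ with Laplace transform $z\mapsto e^{-tz^\alpha}$. Put
\[
\mathcal S_\alpha(t)=\int_0^\infty\mathcal S(s)\,d\mu_{t,\alpha}(s),\qquad
\mathcal T_\alpha(t)=\int_0^\infty\mathcal T(s)\,d\mu_{t,\alpha}(s).
\]
These are the bounded analytic semigroups associated with the $\alpha$-th powers of the negative generators~\cite[IX,~11]{Yos80}. The formulas show that they commute and are positive and contractive for real $t$.

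As $\alpha\uparrow1$, the Laplace transforms converge, so $\mu_{t,\alpha}\to\delta_t$ weakly. Thus $\mathcal S_\alpha(t)\to\mathcal S(t)$ and $\mathcal T_\alpha(t)\to\mathcal T(t)$ strongly. The operator norm is lower semicontinuous for the strong topology. Hence the strict inequality above persists for $\alpha$ close to $1$. The last assertion follows from~\eqref{eq:transference}.
\end{proof}

\begin{remark}
Our results concern~\eqref{D} and~\eqref{vN} as stated, that is, with constant one. They leave open whether all pairs of commuting positive contractions on $L_p$ satisfy $\norm{\phi(S,T)}\le C_p\cv\phi$ for some $C_p>1$, and whether they satisfy~\eqref{D} with $J$ and $Q$ merely bounded. The first-order argument of Section~\ref{sec:complete} gives no information about these weaker statements.
\end{remark}

\end{document}
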